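\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[Oscillation of measurable functions]{Oscillation of generalized differences of measurable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castro, Llorente and Nicolau proved a Law of the Iterated Logarithm for the generalized differences of H\"older and Zygmund functions of order $s$. We show that for differences with finitely many nodes the smoothness assumption can be removed. For an arbitrary measurable function, the law holds at almost every point where the difference quotient itself is bounded in the mean. This is true for all such differences exactly when $s$ is not an integer or the dimension is one. For differences defined by arbitrary measures, we replace the global smoothness assumption by a pointwise one, and we find the best constant up to factors depending only on $s$ and the dimension.
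\end{abstract}

\maketitle

\section{Introduction and main results}\label{sect1}

Let us first fix the classes of functions and the differences to be considered. If $0<\alpha<1$, we write $\Lambda_\alpha(\R^d)$ for the H\"older class, and $\Lambda_1(\R^d)$ stands for the Zygmund class. They consist of the continuous functions for which, respectively,
$$
\|f\|_\alpha:=\sup_{x,\,h\ne0}\frac{|f(x+h)-f(x)|}{|h|^\alpha},\qquad
\|f\|_1:=\sup_{x,\,h\ne0}\frac{|f(x+h)+f(x-h)-2f(x)|}{|h|}
$$
is finite. For an integer $m\ge0$ and $0<\alpha\le1$, the space $C^{m,\alpha}(\R^d)$ is defined by the seminorm $\|f\|_{m,\alpha}:=\sum_{|\beta|=m}\|\partial^\beta f\|_\alpha$. Throughout the paper $s:=m+\alpha$.

A finite signed Borel measure $\sigma$ with compact support in $\R^d$ gives rise to a \emph{generalized difference} and an \emph{oscillation function},
\begin{equation}\label{Theta}
\Delta_\sigma f(x,h):=\int f(x+hw)\,d\sigma(w),\qquad
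\Theta^\sigma_\varepsilon f(x):=\int_\varepsilon^1\frac{\Delta_\sigma f(x,h)}{h^s}\,\frac{dh}{h}.
\end{equation}
We call $\sigma$ \emph{admissible} if it annihilates the polynomials of degree at most $[s]$. In that case $|\Delta_\sigma f(x,h)|\le C\|f\|_{m,\alpha}h^s$, so that $\Theta^\sigma_\varepsilon f=O(\log(1/\varepsilon))$ for $f\in C^{m,\alpha}(\R^d)$. At typical points the growth is much slower. Set
$$
\cL^\sigma f(x):=\limsup_{\varepsilon\to0}\frac{|\Theta^\sigma_\varepsilon f(x)|}{\sqrt{\log(1/\varepsilon)\log\log\log(1/\varepsilon)}}.
$$
The main theorem of Castro, Llorente and Nicolau in \cite{CLlN} is the following Law of the Iterated Logarithm (LIL): if $\sigma$ is admissible and $f\in C^{m,\alpha}(\R^d)$, then
\begin{equation}\label{old}
\cL^\sigma f(x)\le C(d,s,\sigma)\|f\|_{m,\alpha}\qquad\text{for a.e. }x\in\R^d.
\end{equation}

The case of symmetric first differences on the line is due to Llorente and Nicolau (\cite{LlN1}), and was motivated by work of Lyubarskii and Malinnikova (\cite{LM}). Exceptional sets for H\"older functions were later studied in \cite{MN}, and a LIL for smooth functions in a half-space under global bounds was obtained in \cite{LlN2}. The related local results rely on information in cones. Nicolau (\cite{N}) controls divided differences by a conical square function. Mozolyako (\cite{Mo}) proves a local LIL for harmonic functions under a nontangential growth condition, and leaves the case of a radial condition open.

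In differentiation theory much less is required. By theorems of Marcinkiewicz and Zygmund (\cite{MZ}) and Ash (\cite{A}), control of a single Riemann-type quotient of a measurable function on a set $E\subset\R$ yields Peano derivatives almost everywhere on $E$. This suggests replacing the norm in \eqref{old} by
$$
D^\sigma f(x):=\limsup_{r\to0}\frac1{r^{1+s}}\int_0^r|\Delta_\sigma f(x,h)|\,dh\ \le\ \limsup_{h\to0}\frac{|\Delta_\sigma f(x,h)|}{h^s},
$$
which involves only the integrand of $\Theta_\varepsilon^\sigma f$ at the point $x$. The question is then whether
\begin{equation}\label{goal}
\cL^\sigma f(x)\le C\,D^\sigma f(x)\qquad\text{for a.e. $x$ such that }D^\sigma f(x)<\infty.
\end{equation}
If $\Delta_\sigma f(x,\cdot)$ is integrable only on some interval $(0,r)$, the upper limit $1$ in \eqref{Theta} is replaced by $r$. The value of $\cL^\sigma f(x)$ does not depend on this choice. Our main result is the following.

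\begin{thm}\label{main}
Let $s>0$ be a noninteger and let $p\ge1$. There is a constant $C=C(p,s)$ such that \eqref{goal} holds for every $d\ge1$, every measure $\sigma=\sum_{i=1}^p\mu_i\delta_{a_i}$ with $a_i\in\R^d$ and $\mu_i\in\R$, and every measurable function $f:\R^d\to\R$.
\end{thm}

No moment condition is imposed, and the constant is independent of the dimension, the nodes and the coefficients. When $d\ge2$ the hypothesis does not force $f$ to be smooth. For instance, let $0<s<1$, $\sigma=(\delta_1-\delta_0)\otimes(\delta_1-\delta_0)$ and $f(x)=\varphi(x_1)\psi(x_2)$. Then $D^\sigma f$ is bounded for any $\varphi\in\Lambda_s(\R)$ and any bounded measurable $\psi$.

Our second result covers all the measures and exponents in \eqref{old}. For $f\in L^1_{\rm loc}(\R^d)$ and an integer $N\ge[s]$, let
$$
\omega_Nf(x,r):=\inf_{\deg P\le N}\fint_{B(x,r)}|f-P|\,dm_d,\qquad
\Omega_Nf(x):=\limsup_{r\to0}\frac{\omega_Nf(x,r)}{r^s}.
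$$
For an admissible $\sigma$, write $\widehat\sigma(\xi):=\int e^{i\xi\cdot w}d\sigma(w)$ and
$$
M_\sigma(\xi):=\int_0^\infty\frac{\widehat\sigma(h\xi)}{h^s}\,\frac{dh}h,\qquad
\kappa(\sigma):=\max_{|\xi|=1}|M_\sigma(\xi)|.
$$

\begin{thm}\label{general}
Let $s>0$ and $N\ge[s]$, let $\sigma$ be admissible and let $f\in L^1_{\rm loc}(\R^d)$. Then
$$
\cL^\sigma f(x)\le C(d,s,N)\,\kappa(\sigma)\,\Omega_Nf(x)
$$
for almost every $x$ such that $\Omega_Nf(x)<\infty$. On the other hand, there is a function $f$ with $\|f\|_{m,\alpha}\le C(d,s)$ and $\cL^\sigma f=\kappa(\sigma)/\sqrt{\log2}$ almost everywhere.
\end{thm}

The classical description of $C^{m,\alpha}$ by local polynomial approximation (see \cite[Lemma 2.1]{CLlN}) gives $\Omega_{[s]}f\le C(d,s)\|f\|_{m,\alpha}$ everywhere. Thus Theorem \ref{general} contains \eqref{old}, in the following precise form.

\begin{cor}
The best constant in \eqref{old} lies between $C^{-1}\kappa(\sigma)$ and $C\kappa(\sigma)$, where $C=C(d,s)$. In particular, the growth rate in \eqref{old} is attained by some $f\in C^{m,\alpha}(\R^d)$ on a set of positive measure if and only if $M_\sigma\not\equiv0$.
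\end{cor}

On the real line, \eqref{goal} extends to integer exponents and to many more measures.

\begin{thm}\label{line}
Let $s>0$ and let $\sigma$ be an admissible measure on $\R$ with an atom different from the origin. Then \eqref{goal} holds, with $C=C(s,\sigma)$, for every $f\in L^1_{\rm loc}(\R)$. If $\sigma$ has finite support, it holds for every measurable $f:\R\to\R$.
\end{thm}

In higher dimensions, neither of the two restrictions in Theorem \ref{main} can be dropped. Even a uniform bound on the quotient may give nothing better than the trivial estimate.

\begin{thm}\label{counter}
Let $d\ge2$ and $s>0$. There are an admissible measure $\sigma$, with finite support if $s$ is an integer, and a bounded continuous function $f$ such that $|\Delta_\sigma f(x,h)|\le h^s$ for all $x\in\R^d$ and $h>0$, while
$$
\limsup_{\varepsilon\to0}\frac{|\Theta^\sigma_\varepsilon f(x)|}{\log(1/\varepsilon)}>0\qquad\text{for a.e. }x\in\R^d.
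$$
\end{thm}

Theorems \ref{main}, \ref{line} and \ref{counter} together determine the exact range of $d$ and $s$.

\begin{cor}
The following are equivalent.
\begin{itemize}
\item[$a)$] For each finitely supported admissible $\sigma$ on $\R^d$, there is a constant $C$ such that \eqref{goal} holds for all measurable $f$.
\item[$b)$] Either $d=1$ or $s$ is not an integer.
\end{itemize}
\end{cor}

Two finer questions are not settled here. One is whether Theorem \ref{line} holds without the atom. The other is which individual measures satisfy \eqref{goal} in the situations of Theorem \ref{counter}.

As in \cite{CLlN}, whose method goes back to Makarov (\cite{M}), the LIL will come from dyadic martingales. In Theorem \ref{main}, however, $f$ need not be locally integrable, and we use one martingale for each node. We lift the problem to $\R^p$, where $\Delta_\sigma f$ solves a hyperbolic equation. At each scale we replace it by a bounded solution, through an iteration which halves the error on a decreasing sequence of sets. The key estimate shows that these sets shrink so slowly that the errors are summable over all scales. The use of random local identities is in the spirit of \cite{MZ} and of the self-correction method of \cite{BLR}. The hierarchy of exceptional slices in Lemma \ref{erosion} is akin to the fat faces of \cite{EK}.

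Section \ref{sect2} contains two auxiliary lemmas, and Theorem \ref{main} is proved in Section \ref{sect3}. Sections \ref{sect4}, \ref{sect5} and \ref{sect6} are devoted to Theorems \ref{general}, \ref{line} and \ref{counter}.

\medskip

\noindent{\bf Notation}. Lebesgue measure in $\R^d$ is $m_d$, the total variation of $\sigma$ is $\|\sigma\|$, and $[s]$ is the integer part of $s$. The family of half-open dyadic cubes of side $2^{-n}$ is $\cD_n$, and $\E_n$ denotes averaging over these cubes. Measurable functions are taken to be Borel. By Fubini's theorem, the choice of representative affects $\Delta_\sigma f$ only on a null set of pairs $(x,h)$.

\section{Auxiliary Results}\label{sect2}

We will use the upper half of the martingale LIL in the following form (see \cite[Section 5.4]{St}). If a martingale $\{M_j\}$ has uniformly bounded increments whose conditional variances are at most $W^2$, then almost surely
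\begin{equation}\label{lil}
\limsup_{j\to\infty}\frac{|M_j|}{\sqrt{j\log\log j}}\le\sqrt2\,W.
\end{equation}
The first lemma is a version of the martingale approximation in \cite{CLlN}. It records the variance over long blocks of scales, as is done for Bloch functions in \cite{I}.

\begin{lem}\label{mart}
Let $B,\gamma>0$ and let $v_k:\R^d\to\R$, $k\ge1$, satisfy
$$
\|v_k\|_\infty\le B,\qquad\|v_k\|_{\rm Lip}\le B2^k,\qquad\|\E_jv_k\|_\infty\le B2^{-\gamma(k-j)}\quad(0\le j\le k).
$$
Let the integer $L\ge1$ and the number $V\geq 0$ be such that $\fint_Q|v_{n+1}+\dots+v_{n+L}|^2\le V^2$ for all $n\ge0$ and $Q\in\cD_n$. Then almost everywhere
$$
\limsup_{n\to\infty}\frac{|v_1+\dots+v_n|}{\sqrt{n\log\log n}}\le\sqrt{\frac2L}\,\big(V+C(d,\gamma)B\big).
$$
One can always take $L=1$ and $V=B$.
\end{lem}

\begin{proof}
The series $S_n:=\sum_{k\ge1}\E_nv_k$ converges uniformly and defines a dyadic martingale on each cube of $\cD_0$. Moreover
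$$
\Big|S_n-\sum_{k\le n}v_k\Big|\le\sum_{k\le n}\sqrt d\,B2^{k-n}+\sum_{k>n}B2^{-\gamma(k-n)}\le CB.
$$
Hence $M_j:=S_{jL}$ has uniformly bounded increments, and \eqref{lil} applies with $W=V+2CB$. Between consecutive multiples of $L$ the sum changes by at most $LB$.
\end{proof}

The second lemma concerns subsets of $\R^p$. For $S\subset\{1,\dots,p\}$, let $\R^S$ be the span of the basis vectors $e_i$, $i\in S$. Let $m_S$ be Lebesgue measure on $\R^S$, and put $I^S:=[-3,3]^p\cap\R^S$. Fix $\eta>0$. Given a Borel set $G\subset\R^p$, define the Borel sets
$$
G':=\big\{x\in G:\ m_S\{t\in I^S:x+t\notin G\}\le\eta\ \text{ for all }S\ne\emptyset\big\},
$$
$G^{(0)}:=G$ and $G^{(j+1)}:=(G^{(j)})'$. We perform this operation at every dyadic scale.

\begin{lem}\label{erosion}
Let $E\subset\R^p$ be a bounded Borel set and let $E_{k,j}:=2^{-k}(2^kE)^{(j)}$. Then
$$
\sum_{k\ge0}\sum_{j\ge1}2^{-j}\,\1_{E\setminus E_{k,j}}(x)<\infty\qquad\text{for a.e. }x\in E.
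$$
\end{lem}

\begin{proof}
Put $\beta:=14^{-p}\eta$, and let $\E^S_n$ denote dyadic averaging of generation $n$ in the variables indexed by $S$. We apply the density theorem on the slices $x+\R^S$, followed by Egorov's theorem, $p$ times. This gives Borel sets $E=F_0\supset F_1\supset\dots\supset F_p$, with $m_p(E\setminus F_p)$ as small as we wish, and an integer $k_0\geq0$ such that
\begin{equation}\label{egorov}
m_S\{t\in I^S:x+2^{-n}t\notin F_{l-1}\}\le\beta/3
\end{equation}
for $x\in F_l$, $1\le l\le p$, $n\ge k_0$ and $S\ne\emptyset$. It is enough to prove that $\sum_km_p(F_p\setminus E_{k,j})$ grows at most polynomially in $j$.

Fix $j\ge1$ and choose $N$ with $3j\le2^N<6j$. Let $k\ge k_0+N$ and $P\in\cD_{k-N}$, and let $3P$ be the union of $P$ and its neighbors in $\cD_{k-N}$. We define subsets of $3P$ by induction on $|S|$. Set $B_\emptyset:=3P\setminus E$ and, for $S\ne\emptyset$,
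$$
A_S:=\bigcup_{T\subsetneq S}B_T,\qquad
B_S:=\big\{x\in3P:\ \E^S_k\1_{A_S}(y)>\beta\ \text{ for some }y\in3P\cap(x+\R^S)\big\}.
$$
These sets are Borel, since only finitely many averages occur on each slice. Within $3P$, the function $\1_{B_S}$ does not depend on the variables in $S$. Let $G:=3P\setminus\bigcup_SB_S$, so that $G\subset E$.

\smallskip
\emph{Step 1: $G\cap P\subset E_{k,j}$.} Let $x\in G$, $S\ne\emptyset$ and $y\in3P\cap(x+\R^S)$. If $S\subset T$, the slice $x+\R^S$ does not meet $B_T$. Otherwise $T\subsetneq S\cup T$, and since $x\notin B_{S\cup T}$,
$$
\E^S_k\1_{B_T}(y)=\E_k^{S\cup T}\1_{B_T}(y)\le\E_k^{S\cup T}\1_{A_{S\cup T}}(y)\le\beta.
$$
Summing over $T$ we get $\E^S_k\1_{3P\setminus G}(y)\le2^p\beta$. The set $x+2^{-k}I^S$ meets at most $7^p$ cubes of $\cD_k$. If it is contained in $3P$, it follows that
$$
m_S\{t\in I^S:x+2^{-k}t\notin G\}\le14^p\beta=\eta.
$$
By induction on $i$, the set $E_{k,i}$ therefore contains every $x\in G$ with $x+2^{-k}[-3i,3i]^p\subset3P$. Since $3j\le2^N$, Step 1 follows.

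\smallskip
\emph{Step 2: the size of $P\cap F_p\setminus G$.} This set is covered by the sets $Z_S:=B_S\cap F_{|S|}$, and $Z_\emptyset=\emptyset$. Let $|S|=l\ge1$. Since the sets $F_i$ decrease,
$$
A_S\subset(\R^p\setminus F_{l-1})\cup\bigcup_{T\subsetneq S}Z_T.
$$
If $x\in Z_S$, there is $y\in3P\cap(x+\R^S)$ with $\E^S_k\1_{A_S}(y)>\beta$. On the other hand, \eqref{egorov} gives $\E^S_{k-N}(1-\1_{F_{l-1}})(y)\le\beta/3$. Put $H_{k,S}:=(\E^S_k-\E^S_{k-N})\1_{F_{l-1}}$. Then $y$ belongs to
$$
Y_S:=\Big\{z\in3P:\ |H_{k,S}(z)|>\frac\beta3\quad\text{or}\quad\sum_{T\subsetneq S}\E^S_k\1_{Z_T}(z)>\frac\beta3\Big\}.
$$
Each slice of $Y_S$ parallel to $\R^S$ is a union of dyadic cubes of side $2^{-k}$. By Fubini's theorem and Chebyshev's inequality,
$$
m_p(Z_S)\le(3\cdot2^N)^p\,m_p(Y_S)\le C2^{Np}\Big(\int_{3P}|H_{k,S}|^2\,dm_p+\sum_{T\subsetneq S}m_p(Z_T)\Big),
$$
with $C=C(p,\eta)$. Induction on $|S|$ and Step 1 now give
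$$
m_p(P\cap F_p\setminus E_{k,j})\le C2^{Np^2}\sum_{S\ne\emptyset}\int_{3P}|H_{k,S}|^2\,dm_p.
$$
The orthogonality of martingale differences yields $\sum_k\|H_{k,S}\|_{L^2}^2\le Nm_p(E)$. We sum over $P$ and $k$, using the trivial bound for $k<k_0+N$, and obtain
$$
\sum_{k\ge0}m_p(F_p\setminus E_{k,j})\le\big(k_0+N+CN2^{Np^2}\big)\,m_p(E).
$$
As $2^N<6j$, this is the required polynomial bound.
\end{proof}

\section{Reduction to the martingale setting and proof of Theorem \ref{main}}\label{sect3}

In this section we work in $\R^p$. Put $J:=[1,4]$ and $\langle y\rangle:=y_1+\dots+y_p$. For a Borel function $u:\R^p\times J\to\R$, let
$$
\|u\|_x:=\int_J|u(x,h)|\,dh,\qquad\|u\|_*:=\sup_{x\in\R^p}\|u\|_x.
$$
Given $c\in\R$, consider the slab $\Sigma_c:=\{y:c-\langle y\rangle\in J\}$. Define $u_c(y):=u(y,c-\langle y\rangle)$ on $\Sigma_c$, and $u_c:=0$ elsewhere.

A \emph{box} is a set $B=\prod_i(b_i,b_i']$. We denote by $[g]_B$ the alternating sum of the values of $g$ at the $2^p$ vertices of $B$, with sign $+$ at $(b_1',\dots,b_p')$, and we set $[g]_\emptyset:=0$. This is a finitely additive function of $B$. We say that $u$ is a \emph{wave} if, for every box $B$,
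$$
[u_c]_B=0\qquad\text{for a.e. $c$ such that }\overline B\subset\Sigma_c.
$$
The basic example is
\begin{equation}\label{model}
u(x,h)=\sum_{i=1}^pf_i(x+he_i),
\end{equation}
with arbitrary Borel functions $f_i:\R^p\to\R$. Indeed, the $i$-th term of $u_c(y)$ does not depend on $y_i$.

We first show that suitable averages of a bounded wave split into $p$ pieces, each of which has smoothness and cancellation in one coordinate direction.

\begin{lem}\label{split}
Let $\Phi\in C^\infty_c(1,4)$ and let $u$ be a wave with $\|u\|_*\le1$. There are Borel functions $v_1,\dots,v_p$ such that
$$
\int_Ju(x,h)\Phi^{(p)}(h)\,dh=\sum_{i=1}^pv_i(x)\qquad\text{for a.e. }x\in\R^p,
$$
with the following property. On every line parallel to $e_i$, the supremum norm of $v_i$, its Lipschitz constant and its integrals over intervals are bounded in absolute value by $C(p,\Phi)$.
\end{lem}

\begin{proof}
The wave condition says that the composition of the $p$ difference operators with small steps $t_i(e_i,-1)$ annihilates $u$. Dividing by $t_1\cdots t_p$ and letting $t\to0$, we get $\prod_i(\partial_i-\partial_h)u=0$ as a distribution on $\R^p\times(1,4)$.

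Consider the sequence $U=(U_j)_{j\ge0}$ of bounded functions
$$
U_j(x):=\int_Ju(x,h)\Phi^{(j)}(h)\,dh,
$$
and the shift $(\tau U)_j:=U_{j+1}$. Testing the equation against $\Phi^{(j)}$ gives
\begin{equation}\label{pde}
\Big(\prod_{i=1}^p(\partial_i+\tau)\,U\Big)_j=0,\qquad j\ge0.
\end{equation}
Take an even $\rho\in C_c^\infty(-1,1)$ with integral $1$, and let $\psi(t):=\1_{(0,\infty)}(t)-\int_{-\infty}^t\rho$. Both $\rho'$ and $\psi$ have compact support, bounded variation and integral zero. Let $P_i$ and $K_i$ denote convolution in the variable $x_i$ with $\rho$ and $\psi$, respectively. Since $\psi'=\delta_0-\rho$,
$$
(P_i\tau^{-1}+K_i)(\partial_i+\tau)=I+T_i,\qquad\text{where}\quad T_i:=(\partial_iP_i)\tau^{-1}+K_i\tau.
$$
All these operators commute. Apply $\prod_i(P_i\tau^{-1}+K_i)$ to \eqref{pde} and take the entry of index $p$, for which no negative index is needed. The result is $\big(\prod_i(I+T_i)U\big)_p=0$. In other words, almost everywhere,
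$$
U_p=\sum_{i=1}^pv_i,\qquad v_i:=-\Big(T_i\prod_{l<i}(I+T_l)\,U\Big)_p.
$$
Each $v_i$ has the form $\rho'*g_1+\psi*g_2$, where the convolutions are in the variable $x_i$ and $|g_1|,|g_2|\le C(p,\Phi)$. The stated bounds follow from the properties of $\rho'$ and $\psi$.
\end{proof}

In our application the wave is controlled only on a set, and may fail to be locally integrable. The next lemma replaces it by a bounded one.

\begin{lem}\label{correct}
There are constants $\eta>0$ and $C$, depending only on $p$, with the following property. Let $u$ be a wave with $\|u\|_x\le1$ for all $x$ in a Borel set $G$. Then there is a wave $\widetilde u$ such that $\|\widetilde u\|_*\le C$ and
$$
\|u-\widetilde u\|_x\le C2^{-j},\qquad x\in G^{(j)},\quad j\ge0.
$$
\end{lem}

\begin{proof}
\emph{Step 1: an operator which produces waves.} For $\theta\in[0,1]^p$, tile $\R^p$ by the cubes $\theta+p^{-1}(n+(0,1]^p)$, $n\in\Z^p$. Given $c$, let $\mathcal G^+$ be the family of tiles whose center $z$ satisfies $c-\langle z\rangle\le2$, and let $\mathcal G^-$ consist of the remaining tiles. For a function $w$ with $\|w\|_*<\infty$, define
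\begin{equation}\label{R}
R_\theta w(x,h):=\sum_{Q\in\mathcal G^+}[w_c]_{Q\cap(-\infty,x]}+(-1)^p\sum_{Q\in\mathcal G^-}[w_c]_{Q\cap(x,\infty)},\qquad c=h+\langle x\rangle.
\end{equation}
Here $h\in J$, $(-\infty,x]:=\prod_i(-\infty,x_i]$ and $(x,\infty):=\prod_i(x_i,\infty)$.

Let $y$ be a vertex of a nonempty box in \eqref{R}. In the first sum we have $h\le c-\langle y\rangle\le5/2$, and in the second $3/2\le c-\langle y\rangle\le h$. Thus $y\in\Sigma_c$. The coordinates of $y-x$ all have the same sign, so $y$ also belongs to the finite set
$$
\Gamma_\theta(x):=\big\{y\in x+[-3,3]^p:\ y_i\in\{x_i\}\cup(\theta_i+p^{-1}\Z)\ \text{ for each }i\big\}.
$$
Consequently, for some $C_0=C_0(p)$,
\begin{equation}\label{Rbound}
\|R_\theta w\|_x\le C_0\|w\|_*.
\end{equation}
It also follows that $\|R_\theta w\|_x=0$ whenever $w$ agrees with some wave on $\Gamma_\theta(x)\times J$.

Now let $B$ be a box with $\overline B\subset\Sigma_c$. The alternating sums of $\1_{(-\infty,x]}$ and of $(-1)^p\1_{(x,\infty)}$ over the vertices $x$ of $B$ are both equal to $\1_B$. By additivity,
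$$
[(R_\theta w)_c]_B=\sum_Q[w_c]_{Q\cap B}=[w_c]_B.
$$
Set $Rw:=\int_{[0,1]^p}R_\theta w\,d\theta$. By \eqref{Rbound}, for each $x$ this integral converges absolutely for a.e.\ $h$, and we give it the value $0$ otherwise. Then $\|Rw\|_*\le C_0\|w\|_*$, and $w-Rw$ is a wave.

\smallskip
\emph{Step 2: contraction.} Suppose that $w$ agrees with a wave on $F\times J$, where $F$ is Borel, and let $x\in F'$. Classify the points of $\Gamma_\theta(x)$ by the set $S$ of coordinates in which they differ from $x$. The mean over $\theta$ of the number of points of $\Gamma_\theta(x)\setminus F$ is then
$$
\sum_{S\ne\emptyset}p^{|S|}\,m_S\{t\in I^S:x+t\notin F\}\le(p+1)^p\eta.
$$
Hence $\|R_\theta w\|_x=0$ outside a set of $\theta$ of measure at most $(p+1)^p\eta$. With the choice $\eta:=(2C_0(p+1)^p)^{-1}$ we get
\begin{equation}\label{half}
\|Rw\|_x\le\tfrac12\|w\|_*,\qquad x\in F'.
\end{equation}

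\smallskip
\emph{Step 3: iteration.} Put $u^0:=u$ and
$$
w^j(x,h):=\1_{G^{(j)}}(x)\,u^j(x,h),\qquad u^{j+1}:=u^j-(w^j-Rw^j).
$$
On $G^{(j+1)}\times J$ we have $u^{j+1}=Rw^j$. By induction and \eqref{half}, every $u^j$ is a wave and $\|w^j\|_*\le2^{-j}$. For each $x$, the series $\widetilde u:=\sum_{l\ge0}(w^l-Rw^l)$ converges absolutely for a.e.\ $h$. Setting it equal to $0$ elsewhere, we obtain a wave with $\|\widetilde u\|_*\le2(1+C_0)$. The identity
$$
u-\widetilde u=u^j-\sum_{l\ge j}(w^l-Rw^l)
$$
gives the remaining estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $C$ denotes constants depending only on $p$ and $s$. We first prove \eqref{goal} in $\R^p$, with $\Delta_\sigma f$ replaced by a function $u$ of the form \eqref{model}, defined for all $h>0$. Let $E$ be a bounded Borel set on which
\begin{equation}\label{onE}
\int_0^r|u(x,h)|\,dh\le\lambda r^{1+s},\qquad0<r\le r_0.
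\end{equation}
Letting $\lambda$ and $r_0$ run over the positive rationals, we see that it suffices to bound the left side of \eqref{goal} by $C\lambda$ almost everywhere on $E$. After a dilation and a normalization, we may assume that $r_0=4$ and $\lambda=1$.

Choose $\zeta\in C^\infty_c(1,4)$ with $\sum_{k\in\Z}\zeta(2^kh)=1$ for $h>0$. Since $s$ is not an integer, we can define
$$
\Phi(h):=\frac{h^{p-1-s}\,\zeta(h)}{(-s)(1-s)\cdots(p-1-s)}.
$$
Differentiating $p$ times the locally finite sum $\sum_k2^{k(1+s-p)}\Phi(2^kh)$, we find
$$
\sum_{k\in\Z}2^{k(1+s)}\Phi^{(p)}(2^kh)=h^{-1-s}.
$$
The partial sum over $1\le k\le n$ equals $h^{-1-s}$ on $[2^{1-n},1]$, vanishes outside $[2^{-n},2]$, and is bounded by $Ch^{-1-s}$. Put
$$
u^{[k]}(x,h):=2^{ks}u(2^{-k}x,2^{-k}h),\qquad X_k(x):=\int_Ju^{[k]}(2^kx,h)\,\Phi^{(p)}(h)\,dh.
$$
By \eqref{onE},
\begin{equation}\label{compare}
\Big|\int_\varepsilon^1\frac{u(x,h)}{h^s}\,\frac{dh}h-\sum_{k=1}^nX_k(x)\Big|\le C,\qquad x\in E,\quad2^{-n-1}\le\varepsilon\le2^{-n}.
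\end{equation}

Each $u^{[k]}$ is a wave, and $\|u^{[k]}\|_x\le4^{1+s}$ for $x\in2^kE$. Let $\widetilde X_k$ be defined as $X_k$, with $u^{[k]}$ replaced by the bounded wave given by Lemma \ref{correct}. Then $|X_k-\widetilde X_k|\le C2^{-j}$ on $E_{k,j}$ for every $j\ge0$. These sets decrease in $j$ and $E_{k,0}=E$, so
$$
|X_k(x)-\widetilde X_k(x)|\le C\sum_{j\ge1}2^{-j}\,\1_{E\setminus E_{k,j}}(x),\qquad x\in E.
$$
By Lemma \ref{erosion}, $\sum_k|X_k-\widetilde X_k|<\infty$ almost everywhere on $E$.

By Lemma \ref{split} and scaling, $\widetilde X_k=\sum_{i=1}^pv_{k,i}$ almost everywhere. On each line parallel to $e_i$, the function $v_{k,i}$ is bounded by $C$, has Lipschitz constant at most $C2^k$, and has integrals over intervals bounded by $C2^{-k}$. On each such line we apply Lemma \ref{mart} to the sequence $(v_{k,i})_k$, with $d=\gamma=L=1$. Using Fubini's theorem and adding over $i$, we obtain
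$$
\limsup_{n\to\infty}\frac{|\widetilde X_1+\dots+\widetilde X_n|}{\sqrt{n\log\log n}}\le C\qquad\text{a.e. in }\R^p.
$$
Together with \eqref{compare}, this proves the result for \eqref{model}.

Finally, let $\sigma$ and $f$ be as in the statement. Let $Z\subset\R^d$ be the Borel set of points where $D^\sigma f<\infty$ and $\cL^\sigma f>CD^\sigma f$, with the constant just obtained. For $x\in\R^p$ put $Ax:=\sum_ix_ia_i$. Given $z\in\R^d$, the choice $f_i(x):=\mu_if(z+Ax)$ in \eqref{model} gives
$$
u(x,h)=\Delta_\sigma f(z+Ax,h).
$$
Hence, for each $z$, we have $z+Ax\notin Z$ for a.e.\ $x\in\R^p$. By Fubini's theorem there is an $x$ for which this holds for a.e.\ $z$. Therefore $m_d(Z)=0$.
\end{proof}

\section{The case of arbitrary measures (Proof of Theorem \ref{general})}\label{sect4}

Let $\sigma$ be admissible and supported in $B(0,M)$, $M\geq1$, and put $q:=[s]+1$. In this section, constants that may depend on $\sigma$ are written $C_\sigma$. For a smooth function $g$ which is bounded together with its derivatives of order $q$, the integral
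$$
Tg(x):=\int_0^\infty\frac{\Delta_\sigma g(x,h)}{h^s}\,\frac{dh}h
$$
converges absolutely. The operator $T$ has Fourier multiplier $M_\sigma$, and $|M_\sigma(\xi)|\le\kappa(\sigma)|\xi|^s$ by homogeneity.

\begin{lem}\label{series}
Let $g=\sum_{k\ge1}g_k$, where the $g_k$ are smooth and
\begin{equation}\label{gk}
\|\partial^\beta g_k\|_\infty\le2^{k(|\beta|-s)},\qquad|\beta|\le2q.
\end{equation}
Then:
\begin{itemize}
\item[$a)$] $\big|\Theta^\sigma_\varepsilon g-\sum_{k\le n}Tg_k\big|\le C_\sigma$ whenever $2^{-n-1}\le\varepsilon\le2^{-n}$.
\item[$b)$] $\cL^\sigma g\le C(d,s)\,\kappa(\sigma)$ almost everywhere.
\end{itemize}
\end{lem}

\begin{proof}
By Taylor's formula and admissibility,
\begin{equation}\label{taylor}
\Delta_\sigma g_k(x,h)=h^q\sum_{|\beta|=q}\frac q{\beta!}\int\!\!\int_0^1w^\beta(1-t)^{q-1}\,\partial^\beta g_k(x+thw)\,dt\,d\sigma(w).
\end{equation}
Hence $|\Delta_\sigma g_k(x,h)|\le C_\sigma2^{-ks}\min\{1,(2^kh)^q\}$. The left side of $a)$ is therefore at most
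$$
C_\sigma\sum_{k\le n}\big((2^k\varepsilon)^{q-s}+2^{-ks}\big)+C_\sigma\sum_{k>n}(2^k\varepsilon)^{-s}\le C_\sigma.
$$

For $b)$ we apply Lemma \ref{mart} to $v_k:=Tg_k$. The estimate above, used for $g_k$ and $\nabla g_k$, gives $|v_k|\le C_\sigma$ and $|\nabla v_k|\le C_\sigma2^k$. If $|\beta|=q$, integration in one variable shows that the mean of $\partial^\beta g_k$ over any translate of a cube of $\cD_j$ is bounded by $2^{j+1}2^{k(q-1-s)}$. By \eqref{taylor}, for $j\le k$,
$$
|\E_jv_k|\le C_\sigma\int_0^\infty\min\{1,2^{j-k}t^q\}\,\frac{dt}{t^{1+s}}\le C_\sigma2^{-(k-j)s/q}.
$$

It remains to estimate $V$. Condition \eqref{gk} is preserved when $g_k$ is replaced by $2^{ns}g_{n+k}(x_0+2^{-n}\,\cdot)$, so we may take $n=0$ and $Q=[0,1)^d$. Put $G:=g_1+\dots+g_L$, which is bounded independently of $L$. Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $[-1,2]^d$. For $x\in Q$ we have $\Delta_\sigma((1-\chi)G)(x,h)=0$ when $h<1/M$. Thus $|T((1-\chi)G)|\le C_\sigma$ on $Q$.

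Interpolation between $L^2$ and the Sobolev space $H^{2q}$ gives $\|\chi g_j\|_{H^{2s}}\le C2^{js}$. By Plancherel's theorem, for $j\le k$,
$$
\Big|\int T(\chi g_j)\,T(\chi g_k)\,dm_d\Big|\le\kappa(\sigma)^2\|\chi g_j\|_{H^{2s}}\|\chi g_k\|_{L^2}\le C\kappa(\sigma)^2\,2^{-(k-j)s},
$$
where $C=C(d,s)$. Hence we can take $V=C\kappa(\sigma)\sqrt L+C_\sigma$. Part $b)$ follows from $a)$ and Lemma \ref{mart} by letting $L\to\infty$.
\end{proof}

The passage to a pointwise hypothesis follows the classical splitting method of Marcinkiewicz and of Calder\'on and Zygmund (\cite{CZ}, \cite[Chapter VIII]{S}).

\begin{proof}[Proof of Theorem \ref{general}]
Let $F$ be a compact set on which $\omega_Nf(x,r)\le\lambda r^s$ for $0<r\le r_0$. It suffices to show that $\cL^\sigma f\le C\kappa(\sigma)\lambda$ almost everywhere on $F$, and we may take $\lambda=1$. Below $C=C(d,s,N)$. Let $\delta(y):=\operatorname{dist}(y,F)$, and fix $k_0\ge1$ with $2^{2-k_0}\le r_0$.

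Choose $\rho\in C_c^\infty(B(0,1))$ such that $\rho*P=P$ for all polynomials of degree at most $N$, and put $f_k:=2^{kd}\rho(2^k\,\cdot)*f$. Suppose that $k\ge k_0$ and $\delta(y)\le2^{1-k}$, and let $x\in F$ be a point nearest to $y$. Subtracting from $f$ its best polynomial approximation on $B(x,2^{2-k})$, we find, for $|\beta|\le2q$,
\begin{equation}\label{fk}
|\partial^\beta(f_{k+1}-f_k)(y)|\le C2^{k(|\beta|-s)},\qquad\fint_{B(y,2^{-k})}|f-f_k|\,dm_d\le C2^{-ks}.
\end{equation}
Take smooth functions $\chi_k$, equal to $1$ on $\{\delta\le2^{-k}\}$ and supported in $\{\delta<2^{1-k}\}$, with $|\partial^\beta\chi_k|\le C2^{k|\beta|}$ for $|\beta|\le 2q$. Define
$$
g_k:=\chi_k(f_{k+1}-f_k),\qquad g:=\sum_{k\ge k_0}g_k,\qquad b:=f-f_{k_0}-g.
$$
Lemma \ref{series} gives $\cL^\sigma g\le C\kappa(\sigma)$ almost everywhere, and $\cL^\sigma f_{k_0}=0$ because $f_{k_0}$ is smooth. We are left with $b$.

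Since $f_k\to f$ almost everywhere, $b=0$ almost everywhere on $F$. For $k>k_0$, on the set $W_k:=\{2^{-k}<\delta\le2^{1-k}\}$ we have $b=f-f_k-g_k$. Cover $W_k$ by the balls $B(y,2^{-k})$ centered at the points of a maximal $2^{-k}$-separated subset of $W_k$. The concentric balls of half the radius are disjoint and lie in $W_{k-1}\cup W_k\cup W_{k+1}$. By \eqref{fk},
$$
\int_{W_k}|b|\,\delta^{-s}\,dm_d\le C\,m_d(W_{k-1}\cup W_k\cup W_{k+1}),
$$
which is summable in $k$. If $x\in F$ and $|w|\le M$, then $\delta(x+hw)\le Mh$. With $r_1:=2^{-k_0}/M$, we deduce that
\begin{align*}
\int_F\int_0^{r_1}|\Delta_\sigma b(x,h)|\,\frac{dh}{h^{1+s}}\,dm_d(x)
&\le\|\sigma\|\int_0^{r_1}\int_{\{0<\delta\le Mh\}}|b|\,dm_d\,\frac{dh}{h^{1+s}}\\
&\le C_\sigma\int_{\{0<\delta\le2^{-k_0}\}}|b|\,\delta^{-s}\,dm_d<\infty.
\end{align*}
Thus $\cL^\sigma b=0$ almost everywhere on $F$, and the upper bound is proved.

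For the last assertion, choose a unit vector $\xi$ and $\vartheta\in\R$ with $M_\sigma(\xi)=\kappa(\sigma)e^{i\vartheta}$. Let $g_k(x):=2^{-ks}\cos(2^k\xi\cdot x)$. The Weierstrass function $f=\sum_{k\ge1}g_k$ satisfies $\|f\|_{m,\alpha}\le C(d,s)$, and $Tg_k(x)=\kappa(\sigma)\cos(2^k\xi\cdot x+\vartheta)$. The LIL for lacunary series (\cite{W}) states that
$$
\limsup_{n\to\infty}\frac{\big|\sum_{k=1}^n\cos(2^kt+\vartheta)\big|}{\sqrt{n\log\log n}}=1\qquad\text{for a.e. }t\in\R.
$$
Part $a)$ of Lemma \ref{series} now gives $\cL^\sigma f=\kappa(\sigma)/\sqrt{\log2}$ almost everywhere.
\end{proof}

\section{The case of the real line (Proof of Theorem \ref{line})}\label{sect5}

Dilating $\sigma$, or multiplying it by a constant, changes both sides of \eqref{goal} by the same factor. We may thus assume that $\sigma$ is supported in $[-1/2,1/2]$ and that $\sigma(\{a\})=1$ for some $a\ne0$. Then
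\begin{equation}\label{atom}
f(y)=\Delta_\sigma f(y-ah,h)-\int_{\{w\ne a\}}f(y+h(w-a))\,d\sigma(w).
\end{equation}
Let $N+1$ be the order of the first nonvanishing moment of $\sigma$, so that $N\ge[s]$. We will bound $\Omega_Nf$ by $D^\sigma f$ through a compactness and iteration argument of the kind used in regularity theory. Write $I_r:=(-r,r)$.

\begin{lem}\label{compact}
For each $\epsilon>0$ there is $\delta=\delta(\epsilon,\sigma)>0$ with the following property. Suppose that $f\in L^1(I_6)$ and the Borel set $E\subset I_5$ satisfy
$$
\int_{I_6}|f|\le1,\qquad m_1(I_5\setminus E)\le\delta,\qquad\int_E\int_0^1|\Delta_\sigma f(x,h)|\,dh\,dx\le\delta.
$$
Then $\int_{I_1}|f-P|\le\epsilon$ for some polynomial $P$ of degree at most $N$.
\end{lem}

\begin{proof}
Suppose that the conclusion fails for functions $f_n$ and sets $E_n$ with $\delta=1/n$. Extend $f_n$ by zero and put $u_n:=\Delta_\sigma f_n$. Consider the measures $dh\,d\sigma$ and $dh\,d|\sigma|$ on $(0,1)\times\{w\ne a\}$. Their images under $(h,w)\mapsto h(a-w)$ are absolutely continuous, with densities $K,K^*\in L^1(\R)$. By the Kolmogorov--Riesz criterion, the sequences $K*f_n$ and $K^**|f_n|$ are precompact in $L^1(\R)$.

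If $n$ is large and $y\in I_4$, then $y-ah\in E_n$ for at least half of the values $h\in(0,1)$. Integrating \eqref{atom} over these values gives
$$
|f_n(y)|\le2\int_0^1\1_{E_n}(y-ah)\,|u_n(y-ah,h)|\,dh+2\,(K^**|f_n|)(y).
$$
The first term tends to $0$ in $L^1(I_4)$, so $\{f_n\}$ is uniformly integrable on $I_4$. It follows that $\int_{I_3\setminus E_n}\int_0^1|u_n|\to0$, and therefore $u_n\to0$ in $L^1(I_3\times(0,1))$.

Integrating \eqref{atom} over all $h\in(0,1)$, we now get $f_n+K*f_n\to0$ in $L^1(I_2)$. Hence a subsequence of $\{f_n\}$ converges in $L^1(I_2)$ to a function $f$, and $\Delta_\sigma f=0$ almost everywhere on $I_1\times(0,1)$. For $\varphi\in C_c^\infty(I_1)$ this gives
$$
\int f(y)\int\varphi(y-hw)\,d\sigma(w)\,dy=0,\qquad0<h<1.
$$
Dividing by $h^{N+1}$ and letting $h\to0$, we obtain $\int f\varphi^{(N+1)}=0$. So $f$ is a polynomial of degree at most $N$ on $I_1$, which is a contradiction.
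\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Let $f\in L^1_{\rm loc}(\R)$. Let $E$ be a Borel set on which \eqref{onE} holds for $u=\Delta_\sigma f$, and let $x_0$ be a density point of $E$. Write $\omega(r):=\omega_Nf(x_0,r)$. Take $\epsilon:=6^{-1-s}/2$ and the corresponding $\delta$.

Let $P$ be a polynomial attaining $\omega(6r)$. For small $r$, Lemma \ref{compact} applies to the set $I_5\cap r^{-1}(E-x_0)$ and the function
$$
\frac{(f-P)(x_0+r\,\cdot)}{12\,\omega(6r)+10\lambda r^s/\delta}.
$$
It gives $2\omega(r)\le\epsilon\big(12\,\omega(6r)+10\lambda r^s/\delta\big)$, that is,
$$
\frac{\omega(r)}{r^s}\le\frac12\,\frac{\omega(6r)}{(6r)^s}+C(s,\sigma)\lambda.
$$
Since $\omega$ is bounded on compact subsets of $(0,\infty)$, iteration yields $\Omega_Nf(x_0)\le2C(s,\sigma)\lambda$. Thus $\Omega_Nf\le2C(s,\sigma)D^\sigma f$ almost everywhere, and \eqref{goal} follows from Theorem \ref{general}.

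Now let $\sigma$ have finite support and let $f$ be measurable. The assertion is local, so it suffices to show that $f$ is integrable near almost every point of a set $E$ as above. We may also assume that $|f|\le B$ on $E$, for some constant $B$. Let $x_0$ be a density point of $E$, and let $r<r_0$ be small. If $|y-x_0|<r$, then for at least half of the values $h\in(0,r)$, the finitely many points $y-ah$ and $y+h(w-a)$ in \eqref{atom} all belong to $E$. Hence
$$
|f(y)|\le B\|\sigma\|+\frac2r\int_0^r\1_E(y-ah)\,|\Delta_\sigma f(y-ah,h)|\,dh.
$$
By \eqref{onE}, the right side is integrable on $(x_0-r,x_0+r)$.
\end{proof}

\section{Counterexamples in higher dimensions (Proof of Theorem \ref{counter})}\label{sect6}

Adding inactive variables, we may assume that $d=2$. Let $n$ be the least integer with $n\ge s$, and put $\beta:=n-s\in[0,1)$. Take $\sigma:=\sigma_1\otimes\sigma_2$, where $\sigma_2$ is the $n$-fold convolution of $\delta_1-\delta_0$ and
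$$
\sigma_1:=\delta_0-\delta_1\quad\text{if }\beta=0,\qquad\qquad d\sigma_1:=w^{\beta-1}\1_{(0,1)}(w)\,dw\quad\text{if }\beta>0.
$$
The measure $\sigma_2$ annihilates the polynomials of degree less than $n$, and $\sigma_1$ annihilates the constants when $s=n$. Hence $\sigma$ is admissible.

The function $A(t):=t^\beta\,\widehat\sigma_1(t)$, $t>0$, equals $1-e^{it}$ if $\beta=0$, and $\int_0^te^{iv}v^{\beta-1}dv$ if $\beta>0$. In both cases there is $\nu>0$ such that
$$
|A(t)|\le C\min\{1,t^\nu\},\qquad\int_1^RA(t)\,\frac{dt}t=A_\infty\log R+O(1)\quad(R\ge1),
$$
where $A_\infty$ is $1$ or $\Gamma(\beta)e^{i\pi\beta/2}$, respectively. In particular $A_\infty\ne0$. The function $B(t):=t^{-n}\widehat\sigma_2(t)=((e^{it}-1)/t)^n$ satisfies $|B(t)|\le\min\{1,2/t\}$ and $B(t)=i^n+O(t)$.

Choose $\gamma\in(1,2)$ with $\gamma\beta<n$. For $j\ge2$ put $\eta_j:=2^{j!}$, $\xi_j:=\eta_j^\gamma$ and $\phi_j(x):=\xi_jx_1+\eta_jx_2$. The series
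$$
f(x):=\sum_{j\ge2}\xi_j^\beta\,\eta_j^{-n}\cos\phi_j(x)
$$
converges uniformly, and
\begin{equation}\label{resonance}
\frac{\Delta_\sigma f(x,h)}{h^s}=\operatorname{Re}\sum_{j\ge2}A(h\xi_j)B(h\eta_j)\,e^{i\phi_j(x)}.
\end{equation}
The $j$-th term is bounded by $C\min\{1,(h\xi_j)^\nu,(h\eta_j)^{-1}\}$. The intervals $[1/\xi_j,1/\eta_j]$ are disjoint, and both sequences $\xi_j$, $\eta_j$ are lacunary. Hence \eqref{resonance} is bounded uniformly in $x$ and $h$.

Now integrate \eqref{resonance} over $[1/\xi_j,1]$ with respect to $dh/h$. The terms of index greater than $j$ contribute $O(\xi_j/\eta_{j+1})=O(1)$. Those of smaller index contribute $O\big(\sum_{l<j}\log\xi_l\big)=o(\log\xi_j)$. For the $j$-th term, we split the integral at $1/\eta_j$ and get
$$
\int_{1/\xi_j}^1A(h\xi_j)B(h\eta_j)\,\frac{dh}h=i^nA_\infty\log\frac{\xi_j}{\eta_j}+O(1).
$$
With $\vartheta:=\arg(i^nA_\infty)$, it follows that
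$$
\frac{\Theta^\sigma_{1/\xi_j}f(x)}{\log\xi_j}=|A_\infty|\Big(1-\frac1\gamma\Big)\cos(\phi_j(x)+\vartheta)+o(1).
$$
By the Riemann--Lebesgue lemma, the means of $\cos^2(\phi_j+\vartheta)$ over any set of finite positive measure tend to $1/2$. Therefore $\limsup_j\cos^2(\phi_j+\vartheta)\ge1/2$ almost everywhere, and a constant multiple of $f$ has the required properties. \qed

\end{document}
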